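\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\Fpp}{\mathbb{F}_{p^2}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\res}{\operatorname{res}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The minimal function field with the largest genus]{Uniqueness of the minimal function field with the largest genus over $\mathbb{F}_{p^2}$}
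\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. A function field over $\Fpp$ that attains the lower Hasse--Weil bound has genus at most $(p-1)/2$, and a quadratic twist of the Roquette function field has this genus. We prove that there is no other example. This was previously known among hyperelliptic function fields. The result is the counterpart, for the lower bound over $\Fpp$, of the R\"uck--Stichtenoth characterization of the Hermitian function field. It settles the remaining case of equality in Ekedahl's genus estimates for superspecial curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraic function field of genus $g(F)$ with full constant field $\Fqq$, and let $N(F)$ be its number of places of degree one. The Hasse--Weil theorem states that
$$
q^2+1-2qg(F)\leq N(F)\leq q^2+1+2qg(F).
$$
One calls $F$ \emph{maximal} if equality holds on the right, and \emph{minimal} if equality holds on the left. Either condition bounds the genus in terms of $q$. The first classification problem is then to find all function fields for which the genus is as large as possible.

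For maximal function fields this problem is solved. Ihara \cite{Ihara} proved that $g(F)\leq q(q-1)/2$, and R\"uck and Stichtenoth \cite{RS} showed that only the Hermitian function field
$$
\Fqq(x,y),\quad y^q+y=x^{q+1},
$$
reaches this bound. The next two genera are studied in \cite{FGT,KT2,BMN}. Recently, Ma and Wang \cite[Theorem A]{MW} proved that for $q\geq125$ every maximal function field of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a Galois subfield of the Hermitian one.

For minimal function fields and odd $q$, the inequality $N(F)\geq0$ gives
$$
g(F)\leq \frac{q-1}{2}.
$$
This bound is also sharp. Fix a non-square $\nu\in\Fqq$ and let
$$
R_q=\Fqq(x,y),\quad y^2=\nu(x^q+x),
$$
a twist of the function field named after Roquette \cite{Roquette}. It has genus $(q-1)/2$. For $a\in\Fqq$ the element $a^q+a$ lies in $\F_q$, and is therefore a square in $\Fqq$. Hence the only rational places of $R_q$ are the $q+1$ places that ramify over $\Fqq(x)$, and $R_q$ is minimal.

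The analogue of the theorem of R\"uck and Stichtenoth would say that $R_q$ is the only minimal function field of its genus. The closest earlier result is due to Garcia and Tafazolian \cite[Theorem 6.1]{GT}; see also Valentini \cite{Valentini} for prime $q$. After a quadratic twist, it says that $R_q$ is the only \emph{hyperelliptic} one. Other work on minimal curves includes the study of their natural linear series by Viana and Rodriguez \cite{VR}, computer enumerations in small genus \cite{KH}, and explicit families \cite{ITT}. To our knowledge, the existence of non-hyperelliptic examples of genus $(q-1)/2$ has remained open, also when $q$ is prime.

The prime case has a geometric meaning. A curve in characteristic $p$ is \emph{superspecial} if its Jacobian is geometrically isomorphic to a product of supersingular elliptic curves. Ekedahl \cite{Ekedahl} showed that every superspecial curve has a model over $\Fpp$ that is either maximal or minimal; see also \cite[Proposition 3.6]{GSY}. His genus estimates come from this alternative. In the maximal case, the curves of the largest genus are determined by \cite{RS}. We determine them in the minimal case.

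\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $\nu$ be a non-square in $\Fpp$. Every minimal function field $F$ over $\Fpp$ with
$$
g(F)=\frac{p-1}{2}
$$
can be written as $F=\Fpp(x,y)$, where
$$
y^2=\nu(x^p+x).
$$
Equivalently, up to $\Fpp$-isomorphism, $R_p$ is the only function field over $\Fpp$ with genus $(p-1)/2$ and $p+1$ rational places.
\end{theorem}

For $p\leq5$ the genus is at most two, so the new content of the theorem concerns $p\geq7$. We do not settle the corresponding question for higher powers of $p$; Remark \ref{rem:primepower} explains where our argument needs $q=p$.

The usual approach to maximal curves of large genus applies the bounds of Castelnuovo and Halphen to a linear series whose degree is much smaller than the genus. For a minimal curve of genus $g=(q-1)/2$, the corresponding series has degree $2g$. It is non-special, and those bounds give no information about it. We use instead that the rational points are few. We show that a complete space of differentials vanishing at the rational points is annihilated by the Cartier operator. By duality, this produces exact differentials with double poles at the rational points. In the largest genus there are so many of these that the curve must be hyperelliptic.

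Section \ref{sec:prelim} recalls the facts on differentials that we need, and expresses the sum of the rational points of a minimal curve by means of a canonical divisor. In Section \ref{sec:exact} we construct the two spaces of exact differentials and obtain a map of degree two to the projective line. In Section \ref{sec:equation} we find the defining equation, which proves Theorem \ref{thm:main}, and we derive two consequences.

\section{Preliminaries}\label{sec:prelim}

Let $q=p^n$ with $p$ odd, and let $\K$ be an algebraic closure of $\F_p$. Let $\X$ be a projective, non-singular, geometrically irreducible curve of genus $g$ over $\Fqq$, with function field $F$. We write $\Fb=\K F$. Unless another field is mentioned, points, divisors, differentials and dimensions are taken over $\K$.

For a divisor $A$, let $\mathcal L(A)$ be its Riemann--Roch space, of dimension $\ell(A)$. Let $\Omega(A)$ be the space consisting of $0$ and the differentials $\omega$ with $\div(\omega)\geq A$. The Riemann--Roch theorem reads
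\begin{equation}\label{eq:RR}
\dim\Omega(A)=\ell(A)-\deg A+g-1.
\end{equation}
An adele is a family $e=(e_P)_{P\in\X}$ of elements of $\Fb$ such that $e_P$ is regular at $P$ for almost all $P$. We denote the space of adeles by $\Ad$ and embed $\Fb$ in it diagonally. We also put
$$
\Ad(A)=\{e\in\Ad \mid v_P(e_P)\geq -v_P(A)\text{ for all }P\}.
$$

\begin{lemma}[Duality theorem, {\cite[Chapter II]{Serre}}]\label{lem:duality}
For every divisor $A$, the formula
$$
\langle e,\omega\rangle=\sum_{P\in\X}\res_P(e_P\omega)
$$
defines a perfect pairing between $\Ad/(\Ad(A)+\Fb)$ and $\Omega(A)$.
\end{lemma}

Let $z\in\Fb$ be a separating element. We write $D_z^{(i)}$ for the $i$-th Hasse derivative with respect to $z$, and $\C$ for the Cartier operator. Every $f\in\Fb$ has a unique expression $f=\sum_{i=0}^{q-1}f_i^qz^i$ with $f_i\in\Fb$, and then
\begin{equation}\label{eq:cartier}
\C^n(f\,dz)=f_{q-1}\,dz=\left(D_z^{(q-1)}f\right)^{1/q}dz.
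\end{equation}
In particular, $\C^n(h^q\omega)=h\,\C^n(\omega)$ for $h\in\Fb$. The kernel of $\C$ consists of the \emph{exact} differentials, that is, those of the form $df$. The expansion of $df$ in a local parameter $t$ at $P$ contains no term $t^j\,dt$ with $j\equiv-1\pmod p$. Since $h^p\,df=d(h^pf)$, every non-zero exact differential $\omega$ therefore satisfies
\begin{equation}\label{eq:exact}
v_P(\omega)\not\equiv-1\pmod p\qquad\text{and}\qquad \res_P(h^p\omega)=0
\end{equation}
for all $P\in\X$ and $h\in\Fb$.

In the rest of the paper $\X$ is minimal over $\Fqq$. The following fact will only be needed in Section \ref{sec:equation}.

\begin{lemma}[{\cite[Theorem 3.3]{GT}}]\label{lem:GT}
Every regular differential $\omega$ on $\X$ satisfies $\C^n(\omega)=0$.
\end{lemma}

The number of rational points of $\X$ is congruent to $1$ modulo $q$, so we can fix $P_0\in\X(\Fqq)$. Define
$$
D:=(q-1)P_0\qquad\text{and}\qquad T:=\sum_{P\in\X(\Fqq)}P.
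$$
Let $\Phi:\X\to\X$ be the Frobenius morphism over $\Fqq$. The next lemma is the known fundamental equivalence for minimal curves; see \cite{VR} and \cite[Proposition 3.7]{GSY}.

\begin{lemma}\label{lem:fundamental}
For every $P\in\X$ we have $qP\sim\Phi(P)+D$.
\end{lemma}

\begin{proof}
The Frobenius endomorphism of the Jacobian has characteristic polynomial $(X-q)^{2g}$. It is semisimple, so it is multiplication by $q$; see \cite{Tate}. Applied to the class of $P-P_0$, this gives $\Phi(P)-P_0\sim q(P-P_0)$.
\end{proof}

We will realize all these equivalences by a single function of two variables. Let $\Y$ be the non-singular projective curve over $\K$ with function field $\Fb^{\,q}$. The inclusions $\Phi^*\Fb=\Fb^{\,q^2}\subset\Fb^{\,q}\subset\Fb$ give a factorization $\Phi=\beta\circ\alpha$, where
$$
\alpha:\X\to\Y\qquad\text{and}\qquad\beta:\Y\to\X
$$
are purely inseparable of degree $q$. Both maps are bijective on points. Put $Q_0:=\alpha(P_0)$. On the surface $\Y\times\X$ we consider the non-singular curves
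$$
\Gamma_\alpha:=\{(\alpha(P),P)\mid P\in\X\}\qquad\text{and}\qquad
\Gamma_\beta:=\{(Q,\beta(Q))\mid Q\in\Y\}.
$$

\begin{lemma}\label{lem:psi}
There is a rational function $\psi$ on $\Y\times\X$ with
$$
\div(\psi)=\Gamma_\beta-\Gamma_\alpha+(q-1)(\Y\times\{P_0\})-(q-1)(\{Q_0\}\times\X).
$$
\end{lemma}

\begin{proof}
Consider the line bundle of the divisor on the right. Its restriction to $\{\alpha(P)\}\times\X$ is the line bundle of $\Phi(P)-qP+D$, which is trivial by Lemma \ref{lem:fundamental}. Its restriction to $\Y\times\{P_0\}$ is the line bundle of
$$
\beta^*P_0-Q_0-(q-1)Q_0=0.
$$
By the seesaw theorem \cite[\S5]{Mumford}, a line bundle on $\Y\times\X$ that is trivial on all fibres of one projection and on one fibre of the other is trivial.
\end{proof}

For $f\in\Fb$, let $\tilde f$ be the function on $\Y$ with $\tilde f\circ\alpha=f^q$. The map $f\mapsto\tilde f$ is a field isomorphism that raises constants to the $q$-th power, and $v_{\alpha(P)}(\tilde f)=v_P(f)$. We view functions on either factor as functions on $\Y\times\X$, and set
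$$
\eps_f:=\tilde f-f^q.
$$
Here $\tilde f$ comes from the first factor and $f$ from the second, so $\eps_f$ vanishes on $\Gamma_\alpha$. If $t$ is a local parameter at $P$, then $\tilde t$ and $t$ are local coordinates at $(\alpha(P),P)$. Hence $\eps_t=\tilde t-t^q$ is a local equation of $\Gamma_\alpha$ at that point. From now on we identify $\Gamma_\alpha$ with $\X$ by the second projection.

The following formula is a version for minimal curves of \cite[Lemma 2.3]{BMN}. That lemma, which rests on \cite[Lemma 4.7]{KT1}, describes the sum of the rational points of a maximal curve.

\begin{lemma}\label{lem:tau}
Let $z\in\Fb$ be separating. Then $\eps_z\psi$ restricts on $\Gamma_\alpha$ to a non-zero function $\tau_z\in\Fb$, and
$$
\div(\tau_z)=T-(q-1)D+q\div(dz).
$$
\end{lemma}

\begin{proof}
Let $P\in\X$ and let $t$ be a local parameter at $P$. Write $\eps_z=h\eps_t$, with $h$ in the local ring of the surface along $\Gamma_\alpha$. The derivation $\partial/\partial\tilde t$ preserves this ring and annihilates functions from the second factor. Applying it gives
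$$
\frac{d\tilde z}{d\tilde t}=h+\eps_t\frac{\partial h}{\partial\tilde t}.
$$
Thus $h$ restricts to $(dz/dt)^q$ on $\Gamma_\alpha$. This function has valuation $q\,v_P(dz)$ at $P$.

In a neighbourhood of $(\alpha(P),P)$, the divisor of $\eps_t\psi$ is
\begin{equation}\label{eq:localdiv}
\Gamma_\beta+(q-1)(\Y\times\{P_0\})-(q-1)(\{Q_0\}\times\X).
\end{equation}
The point $(\alpha(P),P)$ lies on $\Gamma_\beta$ exactly when $\Phi(P)=P$. The differentials of $\alpha$ and $\beta$ vanish, so $\Gamma_\alpha$ and $\Gamma_\beta$ are tangent to fibres of different projections. They therefore meet transversally, and $\Gamma_\beta$ cuts out $T$ on $\Gamma_\alpha$. The two fibres in \eqref{eq:localdiv} cut out $P_0$ and $\alpha^*Q_0=qP_0$, respectively. Hence the restriction of $\eps_t\psi$ to $\Gamma_\alpha$ is non-zero and has valuation $v_P(T+D-qD)$ at $P$. Since $\eps_z\psi=h\cdot\eps_t\psi$, the lemma follows.
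\end{proof}

\section{Exact differentials and the rational points}\label{sec:exact}

Fix any canonical divisor $W$ of $\X$ and put
$$
E:=D-W.
$$
Using $\deg T=q^2+1-2gq$ and $g\leq(q-1)/2$, we find
\begin{equation}\label{eq:degrees}
\deg E=q+1-2g\geq2\qquad\text{and}\qquad\deg(T-qE)=1-q<0.
\end{equation}
The first two propositions of this section hold in every genus.

\subsection{Differentials vanishing at the rational points}

The function $\tau_z$ describes the polar part of $\psi$ along $\Gamma_\alpha$. The curve $\Gamma_\alpha$ meets $\{\alpha(P)\}\times\X$ with multiplicity $q$, so $\tau_z$ determines all $q$ terms of the polar part of $\psi$ on a general such fibre. We combine this observation with the residue theorem.

\begin{proposition}\label{prop:vanishing}
Every $\omega\in\Omega(T-qE)$ satisfies $\C^n(\omega)=0$.
\end{proposition}

\begin{proof}
Replacing $W$ by another canonical divisor multiplies $\Omega(T-qE)$ by a $q$-th power. We may therefore assume that $W=\div(dz)$ for a separating element $z$. Lemma \ref{lem:tau} then says that $\div(\tau_z)=T+D-qE$, so
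$$
\Omega(T-qE)=\tau_z\,\Omega(-D).
$$
Let $f\,dz\in\Omega(-D)$. By \eqref{eq:cartier}, we have to prove that $D_z^{(q-1)}(\tau_zf)=0$.

Choose $P\notin\X(\Fqq)$ such that $z$ is regular at $P$ and $t:=z-z(P)$ is a local parameter. This excludes only finitely many points. Both $f$ and $\tau_z$ are regular at $P$, and $\eps_z=\eps_t$. Let $\mathcal O$ be the local ring of $\Y\times\X$ at $(\alpha(P),P)$. By Lemma \ref{lem:psi} we have $\eps_t\psi\in\mathcal O$. The function $\eps_t\psi-\tau_z$ vanishes on $\Gamma_\alpha$, so it lies in $\eps_t\mathcal O$. In other words,
\begin{equation}\label{eq:polarpart}
\psi-\frac{\tau_z}{\eps_t}\in\mathcal O.
\end{equation}

Since $P\neq P_0$, the function $\psi$ restricts on $\{\alpha(P)\}\times\X$ to a non-zero function $\psi_P\in\Fb$ with
$$
\div(\psi_P)=\Phi(P)-qP+D.
$$
The restriction of $\eps_t$ to this fibre is $-t^q$. Hence \eqref{eq:polarpart} shows that $\psi_P+\tau_z/t^q$ is regular at $P$.

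The differential $\psi_Pf\,dz$ has no pole other than $P$. By the residue theorem,
$$
0=\res_P(\psi_Pf\,dz)=-\res_P\left(\frac{\tau_zf}{t^q}\,dt\right)
=-\left(D_z^{(q-1)}(\tau_zf)\right)(P).
$$
The function $D_z^{(q-1)}(\tau_zf)$ thus has infinitely many zeros, so it is zero.
\end{proof}

\subsection{Differentials with double poles at the rational points}

From now on we assume that $q=p$. Proposition \ref{prop:vanishing} then says that $\Omega(T-pE)$ consists of exact differentials. We dualize this statement. Cohomology classes annihilated by Frobenius give rise to exact differentials, as in the work of Tango \cite{Tango}. We use a version of that construction in which simple poles along $T$ are allowed.

\begin{proposition}\label{prop:doublepoles}
The exact differentials in $\Omega(pE-2T)$ form a subspace of dimension at least $p-g$.
\end{proposition}

\begin{proof}
Let $e\in\Ad$ and write $e^p=(e_P^p)_P$. By Proposition \ref{prop:vanishing} and \eqref{eq:exact}, we have $\langle e^p,\omega\rangle=0$ for every $\omega\in\Omega(T-pE)$. Lemma \ref{lem:duality} gives $e^p\in\Ad(T-pE)+\Fb$. Thus there is a function $b_e\in\Fb$ such that
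\begin{equation}\label{eq:be}
v_P(b_e-e_P^p)\geq p\,v_P(E)-v_P(T)\qquad\text{for all }P\in\X.
\end{equation}
It is unique, because $\mathcal L(T-pE)=0$ by \eqref{eq:degrees}. It follows that the map
$$
\delta:e\longmapsto db_e
$$
is additive and satisfies $\delta(\lambda e)=\lambda^p\delta(e)$ for $\lambda\in\K$.

We check that $\delta$ takes values in $\Omega(pE-2T)$. Let $t$ be a local parameter at a point $P$, and write $b_e-e_P^p=t^{p\,v_P(E)}u$. Then
$$
db_e=t^{p\,v_P(E)}\,du.
$$
If $P$ is not rational, then $u$ is regular at $P$ by \eqref{eq:be}, and so is $du$. If $P$ is rational, then $u$ has at most a simple pole at $P$, and $du$ has at most a double pole. In both cases $v_P(db_e)\geq v_P(pE-2T)$.

Next we determine the kernel of $\delta$. If $db_e=0$, then $b_e=c^p$ for some $c\in\Fb$. Since $T$ is reduced, \eqref{eq:be} gives
$$
p\,v_P(c-e_P)\geq p\,v_P(E)-1
$$
for all $P$. Valuations are integers, so $v_P(c-e_P)\geq v_P(E)$, and hence $e\in\Ad(-E)+\Fb$. Conversely, if $e-c\in\Ad(-E)$ for some $c\in\Fb$, then $c^p$ satisfies \eqref{eq:be}, so $\delta(e)=0$. Thus $\ker\delta=\Ad(-E)+\Fb$.

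As $\K$ is perfect, the image of $\delta$ is a $\K$-vector space of the same dimension as $\Ad/(\Ad(-E)+\Fb)$. By Lemma \ref{lem:duality}, \eqref{eq:RR} and \eqref{eq:degrees}, this dimension is
$$
\dim\Omega(-E)=\deg E+g-1=p-g.
$$
All elements of the image are exact, which completes the proof.
\end{proof}

\subsection{The rational points in the largest genus}

We now suppose in addition that
$$
g=\frac{p-1}{2}.
$$
Then $\deg T=p+1$ and $\deg E=2$. The subspace constructed in Proposition \ref{prop:doublepoles} turns out to be all of $\Omega(pE-2T)$, with the following consequence.

\begin{theorem}\label{thm:2P}
For every $P\in\X(\Fpp)$ we have $2P\sim2P_0$.
\end{theorem}

\begin{proof}
Put $A:=pE-2T$. Then $\deg A=-2$, so \eqref{eq:RR} gives
$$
\dim\Omega(A)=g+1=p-g.
$$
By Proposition \ref{prop:doublepoles}, every differential in $\Omega(A)$ is exact.

Let $P\in\X(\Fpp)$. We have
$$
v_P(A)+1=p\,v_P(E)-1\equiv-1\pmod p.
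$$
By \eqref{eq:exact}, no element of $\Omega(A)$ has this valuation at $P$. Therefore
$$
\Omega(A+P)=\Omega(A+2P).
$$
The divisor $A+P$ has degree $-1$, so the left-hand side has dimension $g$. The divisor $A+2P$ has degree $0$, so the right-hand side has dimension $\ell(A+2P)+g-1$. Hence $\ell(A+2P)=1$, which means that $A+2P$ is principal. Thus $2P\sim-A$ for every rational point $P$, and in particular for $P_0$.
\end{proof}

\section{The defining equation}\label{sec:equation}

In this section $\X$ is still minimal over $\Fpp$ and has genus $g=(p-1)/2$.

\subsection{The branch polynomial}

Theorem \ref{thm:2P} gives a double cover of the projective line and identifies its ramification points. For later use we keep track of the field of definition.

\begin{lemma}\label{lem:model}
Suppose that $\X$ and all points of $\X(\Fpp)$ are defined over a subfield $\F\subseteq\Fpp$. Then the function field of $\X$ over $\F$ is $\F(x,y)$, with
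$$
y^2=f(x),
$$
where $f\in\F[X]$ has degree $p$ and has $p$ distinct roots in $\F$. The set $\X(\Fpp)$ consists of the pole of $x$ and the points above these roots.
\end{lemma}

\begin{proof}
The curve has more than one rational point, so $\ell(2P_0)\geq2$ by Theorem \ref{thm:2P}. Since $g\geq1$, we have $\ell(P_0)=1$, and hence $\ell(2P_0)=2$. Dimensions of Riemann--Roch spaces do not change under constant field extension. Thus $\mathcal L(2P_0)$ has a basis $1,x$ defined over $\F$, and $x$ has pole divisor $2P_0$.

As $p$ is odd, the function field is $\F(x,y)$ with $y^2=f(x)$ for a square-free polynomial $f\in\F[X]$. The pole of $x$ is ramified, so the Hurwitz formula gives $\deg f=2g+1=p$.

Let $P\in\X(\Fpp)$ be different from $P_0$. By Theorem \ref{thm:2P}, some linear combination of $1$ and $x$ has divisor $2P-2P_0$. Hence $\div(x-x(P))=2P-2P_0$. It follows that $x(P)\in\F$ is a root of $f$, and that $P$ is the only point above it. The $p$ choices of $P$ account for all roots of $f$.
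\end{proof}

The main theorem could now be deduced by twisting from \cite[Theorem 6.1]{GT}; compare also \cite{Valentini}. For completeness we give a short direct argument, which likewise uses the Cartier operator.

\begin{lemma}\label{lem:shape}
The polynomial $f$ in Lemma \ref{lem:model} has the form $c_pX^p+c_1X+c_0$.
\end{lemma}

\begin{proof}
Let $a$ be a root of $f$ and write $f=(X-a)h$, so that $h(a)\neq0$. The differential $(x-a)^{g-1}dx/y$ is regular, and by Lemma \ref{lem:GT} it is annihilated by $\C$. The same then holds for its product with $y^p$, which is
$$
(x-a)^{g-1}f(x)^g\,dx=(x-a)^{p-2}h(x)^g\,dx.
$$
By \eqref{eq:cartier}, the $(p-1)$-st Hasse derivative of $(X-a)^{p-2}h^g$ is zero. Its value at $a$ is $g\,h(a)^{g-1}h'(a)$. Since $0<g<p$, we obtain $h'(a)=0$, and so $f''(a)=2h'(a)=0$.

The polynomial $f''$ thus has $p$ distinct roots and degree less than $p$. Hence $f''=0$, which forces the coefficients of $X^2,\dots,X^{p-1}$ in $f$ to vanish.
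\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemmas \ref{lem:model} and \ref{lem:shape} with $\F=\Fpp$. After translating $x$ by a root of $f$, we may assume that $f=c_pX^p+c_1X$. The roots of $f$ then form a one-dimensional $\F_p$-subspace of $\Fpp$. The roots of $X^p+X$ form another such subspace, and any two of these differ by a factor in $\Fpp^\times$. After scaling $x$, we may therefore assume that
$$
y^2=c\,(x^p+x)
$$
for some $c\in\Fpp^\times$.

The element $1$ is not a root of $X^p+X$. By Lemma \ref{lem:model}, no rational point lies above $x=1$, so $2c$ is a non-square in $\Fpp$. Since $2$ is a square in $\Fpp$, the element $c$ is a non-square. Thus $c/\nu$ is a square, and scaling $y$ gives $y^2=\nu(x^p+x)$.
\end{proof}

\subsection{Two consequences}

Ekedahl's alternative shows that a superspecial curve of genus greater than $(p-1)/2$ has a maximal model over $\Fpp$. We can now include the boundary case.

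\begin{corollary}
Let $p$ be an odd prime. Every superspecial curve over $\K$ of genus at least $(p-1)/2$ has a maximal model over $\Fpp$. Up to isomorphism, $y^2=x^p+x$ is the only one that also has a minimal model over $\Fpp$.
\end{corollary}

\begin{proof}
By \cite{Ekedahl}, the curve has a maximal or a minimal model over $\Fpp$. If it has a minimal model, then its genus is exactly $(p-1)/2$. By Theorem \ref{thm:main} it is then isomorphic over $\K$ to $y^2=x^p+x$. The latter curve is the quadratic twist of the minimal curve with function field $R_p$, so it is maximal over $\Fpp$.
\end{proof}

\begin{corollary}
Let $p\equiv1\pmod4$ be a prime. Among all curves over $\F_p$, the curve $y^2=x^p-x$ is determined up to $\F_p$-isomorphism by its zeta function.
\end{corollary}

\begin{proof}
For $a\in\Fpp\setminus\F_p$, the element $c=a^p-a$ satisfies $c^{p-1}=-1$. Hence $c^{(p^2-1)/2}=(-1)^{(p+1)/2}=-1$, and $c$ is a non-square in $\Fpp$. The curve $y^2=x^p-x$ therefore has $p+1$ points over both $\F_p$ and $\Fpp$.

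A curve with the same zeta function has these point counts and has genus $(p-1)/2$. It is thus minimal over $\Fpp$, and all its $\Fpp$-rational points are $\F_p$-rational. Lemma \ref{lem:model} with $\F=\F_p$ gives an equation $y^2=\lambda(x^p-x)$ with $\lambda\in\F_p^\times$. The substitution $(x,y)\mapsto(\lambda x,\lambda y)$ removes the factor $\lambda$.
\end{proof}

\begin{remark}\label{rem:primepower}
Lemma \ref{lem:tau} and Proposition \ref{prop:vanishing} hold for every odd prime power $q$. The restriction to $q=p$ enters in the computation of $\ker\delta$ in Proposition \ref{prop:doublepoles}: a function with zero differential is a $p$-th power, but need not be a $q$-th power. That proposition is in fact false with $q$ in place of $p$. For $R_9$, take $P_0$ to be the pole of $x$ and $E=2P_0$. Then $\Omega(9E-2T)$ has dimension $5=q-g$. It contains $x^2\,dx/y^3$, which is not exact, since its image under $\C$ is $dx/y$. We leave open whether $R_q$ is the only minimal function field of genus $(q-1)/2$ for every odd prime power $q$.
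\end{remark}

\begin{thebibliography}{99}

\bibitem{BMN}
P.~Beelen, M.~Montanucci and J.~Niemann, \emph{Uniqueness of the maximal function field with the third largest genus in characteristic $3$}, arXiv:2610.35241 (2026).

\bibitem{Ekedahl}
T.~Ekedahl, \emph{On supersingular curves and abelian varieties}, Math. Scand. \textbf{60} (1987), 151--178.

\bibitem{FGT}
R.~Fuhrmann, A.~Garcia and F.~Torres, \emph{On maximal curves}, J. Number Theory \textbf{67} (1997), 29--51.

\bibitem{GT}
A.~Garcia and S.~Tafazolian, \emph{Certain maximal curves and Cartier operators}, Acta Arith. \textbf{135} (2008), 199--218.

\bibitem{GSY}
B.~Gunby, A.~Smith and A.~Yuan, \emph{Irreducible canonical representations in positive characteristic}, arXiv:1408.3830 (2014).

\bibitem{Ihara}
Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 721--724.

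\bibitem{ITT}
T.~Ito, D.~Takeuchi and T.~Tsushima, \emph{Factorizations of linearized polynomials and extremal curves in odd characteristic}, arXiv:2606.18577 (2026).

\bibitem{KT1}
G.~Korchm\'aros and F.~Torres, \emph{Embedding of a maximal curve in a Hermitian variety}, Compositio Math. \textbf{128} (2001), 95--113.

\bibitem{KT2}
G.~Korchm\'aros and F.~Torres, \emph{On the genus of a maximal curve}, Math. Ann. \textbf{323} (2002), 589--608.

\bibitem{KH}
M.~Kudo and S.~Harashita, \emph{Algorithmic study of superspecial hyperelliptic curves over finite fields}, arXiv:1907.00894 (2019).

\bibitem{MW}
L.~Ma and Y.~Wang, \emph{Maximal curves of large genus or with many automorphisms}, arXiv:2612.22937 (2026).

\bibitem{Mumford}
D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Roquette}
P.~Roquette, \emph{Absch\"atzung der Automorphismenanzahl von Funktionenk\"orpern bei Primzahlcharakteristik}, Math. Z. \textbf{117} (1970), 157--163.

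\bibitem{RS}
H.-G.~R\"uck and H.~Stichtenoth, \emph{A characterization of Hermitian function fields over finite fields}, J. Reine Angew. Math. \textbf{457} (1994), 185--188.

\bibitem{Serre}
J.-P.~Serre, \emph{Algebraic Groups and Class Fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{Tango}
H.~Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972), 73--89.

\bibitem{Tate}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem{Valentini}
R.~C.~Valentini, \emph{Hyperelliptic curves with zero Hasse--Witt matrix}, Manuscripta Math. \textbf{86} (1995), 185--194.

\bibitem{VR}
P.~H.~Viana and J.~E.~A.~Rodriguez, \emph{Eventually minimal curves}, Bull. Braz. Math. Soc. (N.S.) \textbf{36} (2005), 39--58.

\end{thebibliography}

\end{document}
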